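# Range and strength of the emergent repulsion between attractively coupled active particles

Claude

*Autonomous unpublished manuscript*

## Abstract

Attractively coupled active particles with unequal speeds stay apart when their orientations change slowly. This was derived by Sarkar and Basu for harmonic coupling and for isolated pairs, in the limit of infinite persistence. We prove that the repulsion occurs for any number of particles and any smooth confining pair potential, with explicit bounds at finite persistence. For quartic coupling we obtain the minimum distance exactly for three particles, and for any number of particles when the remaining ones share a speed and the pair's speed difference is not too large. It is linear in the speed difference, in contrast with the cube-root law of an isolated pair. At finite persistence the excluded region becomes a finite barrier. For harmonically coupled active Brownian particles we compute this barrier exactly, to exponential order, in terms of a Painlevé III transcendent. The probability of entering it is exponentially small in the persistence time, whereas for run-and-tumble particles it is only algebraically small.

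## I. Introduction

Self-propelled particles convert energy into persistent motion, and their stationary states do not follow Boltzmann weights [1]. The interaction inferred from the statistics of a pair can therefore differ from the force that acts between its members. The best-known outcome is an additional attraction [2,3].

Sarkar and Basu found the opposite effect for particles with different speeds [4]. For $N$ harmonically coupled active Brownian particles (ABPs), they derived the limiting distribution of each pair distance at strong coupling. It vanishes below $|v_i-v_j|/(Nk)$. They also found the minimum distance of an isolated anharmonic pair. For three or more anharmonically coupled particles their evidence was numerical.

Later work added thermal noise to the harmonic pair in three limiting regimes [5], and found ordered ring phases for a truncated harmonic attraction [6]. Most recently, the harmonic pair of run-and-tumble particles (RTPs) in one dimension was solved at all tumbling rates, with anharmonic coupling again treated by simulation [7]. To our knowledge, these studies leave two questions open. Does the repulsion survive nonlinear many-body forces, and with what range? How strong is it for ABPs of finite persistence?

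In this work we address both questions. We use two established ideas: slowly driven particles follow force-balanced configurations [8,9], and rare ABP paths obey pendulum equations [10,11]. The latter references concern untrapped particles. Large deviations in a trap have been computed in the opposite limit of short persistence [12].

## II. Model and Results

Consider $N$ athermal particles in the plane,

$$\dot{\mathbf r}_m=-\sum_l \mathbf F(\mathbf r_m-\mathbf r_l)+\mathbf u_m,\qquad \mathbf u_m=v_m(\cos\theta_m,\sin\theta_m). \tag{1}$$

Here $\mathbf F(\mathbf x)=f(|\mathbf x|)\,\mathbf x/|\mathbf x|$ and $f=V'$. We assume that $f$ is continuously differentiable, $f(0)=0$, and $f(r)\to\infty$ as $r\to\infty$. The coupling is *convex* if $f$ is strictly increasing. Examples are the harmonic force $f=kr$ and the quartic-potential force $f=\kappa r^3$.

The angles are independent. For ABPs, $\theta_m$ diffuses with coefficient $D_m$. For RTPs, it is redrawn uniformly at rate $D_m$. We write $D=\max_m D_m$ and $|v|^2=\sum_m v_m^2$. For the two examples, a rescaling identifies $D\to0$ with the strong-coupling limit of Ref. [4].

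Fix a pair with $\Delta=v_i-v_j>0$ and let $r_{ij}$ be its distance. All probabilities refer to a stationary state of the relative positions.

For convex coupling and frozen angles, the force-balance equations

$$\sum_l\mathbf F(\mathbf y_m-\mathbf y_l)=\mathbf u_m-\frac1N\sum_l\mathbf u_l,\qquad \sum_m\mathbf y_m=0, \tag{2}$$

have a unique solution. Let $r^*_{ij}(\theta)$ be its pair distance, and let $R^{\min}$ and $R^{\max}$ be the extremes of $r^*_{ij}$ over all angles.

**Result 1 (any $N$, general potential).**

(a) For ABPs or RTPs, with convex or nonconvex coupling, there are constants $B,M$, independent of the $D_m$, such that

$$\mathrm{Prob}(r_{ij}\le r)\le\frac{2D|v|B}{(\Delta-NMr)^2}\qquad\text{for } r<\frac{\Delta}{NM}. \tag{3}$$

(b) For convex coupling, the law of $r_{ij}$ converges as $D\to0$ to that of $r^*_{ij}(\theta)$ with independent uniform angles. Its support is $[R^{\min},R^{\max}]$, and

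$$R^{\min}\ge\frac{\Delta}{N\max_{[0,d]}f'}>0,\qquad f(d)=\max_m v_m. \tag{4}$$

(c) For ABPs with convex coupling and fixed ratios $D_m/D>0$, each $r\in(0,R^{\min})$ has constants $c,c'>0$ such that, for small $D$,

$$e^{-c'/D}\le \mathrm{Prob}(r_{ij}\le r)\le e^{-c/D}. \tag{5}$$

The bound (4) is an equality for harmonic coupling. For quartic coupling we can do better. Call the other $n=N-2\ge1$ particles *bystanders*, and define

$$\bar v=\frac{v_i+v_j}{2},\qquad w^2=\frac1n\sum_{m\ne i,j}(v_m+\bar v)^2 .$$

Let $(h_*,L_*)$ be the unique positive solution of

$$\kappa N(L^3+3h^2L)=w,\qquad 2\kappa h\left[(N+6)h^2+3nL^2\right]=\Delta. \tag{6}$$

**Result 2 (quartic coupling).** Suppose that $N=3$, or that $N\ge4$ and $\Delta/w\le(14N-24)/(9N)$. Then

$$R^{\min}\ge 2h_*, \tag{7}$$

with equality when the bystanders have a common speed. The minimum is then attained with $i$ and $j$ parallel and all bystanders antiparallel to them. In particular, for $N=3$ and arbitrary speeds,

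$$R^{\min}=\Delta\left[\frac{4}{3\kappa(3\Delta^2+4w^2)}\right]^{1/3}. \tag{8}$$

For all $N\ge3$ and all speeds, $R^{\min}\le\frac13(4N)^{2/3}\Delta/(\kappa w^2)^{1/3}$.

The condition on $\Delta$ is mild: for $N\ge5$ it holds whenever $\Delta\le w$. At small speed difference,

$$2h_*=\frac{\Delta}{3(N-2)\kappa^{1/3}(w/N)^{2/3}}\left[1+O(\Delta^2/w^2)\right]. \tag{9}$$

Thus $R^{\min}$ is of order $\Delta$ for every $N\ge3$, while an isolated pair has $R^{\min}=(\Delta/2\kappa)^{1/3}$ [4]. A single bystander changes the exponent, because its stretched bonds give the pair a nonzero stiffness at contact.

The last result determines the exponent in Eq. (5) for harmonic coupling. For $0<\alpha<\pi$, let $\phi(\xi)$ solve

$$\phi''+\frac{\phi'}{\xi}+\sin\phi=0,\qquad \phi(0)=\alpha,\quad\phi'(0)=0, \tag{10}$$

and let $z$ be the first positive zero of $\phi'$. This radial sine-Gordon equation is a case of Painlevé III [13].

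**Result 3 (exact barrier).** Consider $N$ harmonically coupled ABPs and $0<r<R^{\min}=\Delta/(Nk)$. With $D_j$ bounded but not necessarily small,

$$\lim_{D_i\to0}\frac{D_i}{Nk}\ln\mathrm{Prob}(r_{ij}\le r)=-I\!\left(\frac{v_j+Nkr}{v_i}\right). \tag{11}$$

Each $\rho\in(0,1)$ corresponds to exactly one $\alpha$ through

$$\rho=\cos\phi(z),\qquad I(\rho)=\frac18\int_0^z\xi\,\phi'^2\,d\xi,\qquad I'(\rho)=-\frac{z^2}{8}. \tag{12}$$

The function $I$ is strictly decreasing and strictly convex, and

$$\frac{j_{1,1}^2}{8}(1-\rho)\le I(\rho)\le\frac{\pi^2}{2}(1-\rho). \tag{13}$$

Here $j_{1,1}\approx3.832$ is the first positive zero of the Bessel function $J_1$. The lower bound is asymptotically exact as $\rho\to1$.

Since $I$ is strictly decreasing, Eq. (11) also holds for any thin shell with outer radius $r$. In this coarse-grained sense, the effective potential of Ref. [4] is $V_{\rm eff}(r)\simeq(Nk/D_i)\,I$ inside the hole, where the limiting theory gives $+\infty$. It rises linearly from the edge, with penetration length

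$$\ell=\frac{8D_iv_i}{j_{1,1}^2(Nk)^2}.$$

Its height is set by the persistence of the faster particle alone.

We now derive these results, starting with the harmonic case. The longer steps are in the appendices.

### A. Binary system

For harmonic coupling, each pair obeys a closed two-body equation with relaxation rate $Nk$ [4]. In complex notation its stationary solution gives

$$r_{ij}=|a_iZ_i-a_jZ_j|,\qquad a_m=\frac{v_m}{Nk},\qquad Z_m=\int_0^\infty e^{-s}e^{i\theta_m(-s/Nk)}\,ds. \tag{14}$$

The $Z_m$ are independent and isotropic, and $|Z_m|\le1$. For ABPs, the angle in Eq. (14) is a Brownian motion in $s$ with diffusion coefficient $\epsilon_m=D_m/(Nk)$.

Schilder's theorem [14] gives these paths a large-deviation principle, with speed $1/\epsilon_m$ and action

$$S[\theta]=\frac14\int_0^\infty\theta_s^2\,ds .$$

The functional $Z[\theta]$ is continuous under locally uniform convergence. By the contraction principle [14], $|Z_i|$ therefore has the rate function

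$$I(\rho)=\min\{S[\theta]:|Z[\theta]|=\rho\}, \tag{15}$$

and the minimum is attained. Appendix A solves this problem and proves Eqs. (12) and (13).

Put $\rho=(a_j+r)/a_i$. The event $r_{ij}\le r$ forces $|Z_i|\le\rho$, which gives the upper bound in Eq. (11).

For the lower bound, take $0<\eta<r/(2a_i)$ and require three things:

- $\rho-2\eta<|Z_i|<\rho-\eta$;
- $|Z_j|>1-\eta/2$;
- the phases of $Z_i$ and $Z_j$ differ by less than $\eta/2$.

Then $0<a_i|Z_i|-a_j|Z_j|<r-a_i\eta+a_j\eta/2$, and so $r_{ij}\le r$.

The second event has probability bounded below for bounded $D_j$, because a Brownian path stays in a narrow strip for a finite time with positive probability. The relative phase is uniform and independent of the moduli. Only the first event is exponentially rare. Letting $\eta\to0$ and using the continuity of $I$ proves Eq. (11).

RTPs behave differently. For them $Z_i$ has the density $(\epsilon_i/\pi)(1-|Z|^2)^{\epsilon_i-1}$ on the unit disc [15], which is at least $\epsilon_i/\pi$ when $\epsilon_i\le1$. Given $Z_j$, the event $r_{ij}\le r<R^{\min}$ is a disc of radius $r/a_i$ inside the unit disc. Hence

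$$\mathrm{Prob}(r_{ij}\le r)\ge\epsilon_i\,(r/a_i)^2. \tag{16}$$

The order $D$ in Eq. (3) is therefore optimal. ABPs and RTPs share the limiting distribution, but their barriers grow as $1/D$ and $\ln(1/D)$, respectively.

### B. Multi-particle system

Let $y=(\mathbf y_1,\dots,\mathbf y_N)$ denote the positions relative to the centre of mass, and let $\Pi$ project onto $\sum_m\mathbf y_m=0$. Then

$$\dot y=-\nabla U(y)+\Pi u,\qquad U=\sum_{m<l}V(r_{ml}). \tag{17}$$

The function $rf(r)$ is bounded below and superlinear, so $y\cdot\nabla U/|y|\to\infty$. Choose $B$ such that $y\cdot\nabla U>|v||y|$ for $|y|\ge B$. Every trajectory enters the ball $|y|\le B$ and remains there. Let $M$ be the Lipschitz constant of $\mathbf F$ on the disc of radius $\sqrt2B$.

*General potentials.* We use the standard balance between injected and dissipated power. For both dynamics, the orientation generator maps $\mathbf u_m$ to $-D_m\mathbf u_m$. Stationarity of the mean of $U-u\cdot y$ thus gives

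$$\mathbb E\,|\dot y|^2=\sum_mD_m\,\mathbb E(\mathbf u_m\cdot\mathbf y_m)\le D|v|B .$$

The interaction forces on $i$ and $j$ differ by at most $NMr_{ij}$, while $|\mathbf u_i-\mathbf u_j|\ge\Delta$. On the event $r_{ij}\le r$, it follows that

$$|\dot y|^2\ge\tfrac12|\dot{\mathbf y}_i-\dot{\mathbf y}_j|^2\ge\tfrac12(\Delta-NMr)^2 .$$

Markov's inequality now gives Eq. (3).

*Convex potentials.* Here $U$ is strictly convex and superlinear on the centre-of-mass subspace. Equation (2) characterizes the unique minimizer $y^*(\theta)$ of $U-u\cdot y$, which depends continuously on $\theta$. The angles range over a connected torus, so the law of $r^*_{ij}$ has support $[R^{\min},R^{\max}]$.

Let $a,b$ be the most distant particles in $y^*$, and let $\mathbf e$ point from $b$ to $a$. The projections of all particles on $\mathbf e$ lie between those of $b$ and $a$. Equation (2) then gives $2f(r_{ab})\le\mathbf e\cdot(\mathbf u_a-\mathbf u_b)$, so all distances are at most $d$.

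The Jacobian of $\mathbf F$ has eigenvalues $f'(r)$ and $f(r)/r$, both at most $\max_{[0,d]}f'$ in this range. Subtracting Eq. (2) for $i$ and $j$ proves Eq. (4). Appendix C proves the convergence in Result 1(b) and the bounds (5).

*Quartic potential.* Divide all speeds by $\kappa$, so that $\kappa=1$. Place $i$ and $j$ at $\pm h\mathbf e$ and the bystanders at $\mathbf x_m$. Write $\langle\cdot\rangle$ for the average over bystanders, and set

$$C=\langle\mathbf x\mathbf x^T\rangle,\qquad\tau=\operatorname{tr}C,\qquad \mathbf G(\mathbf x)=|\mathbf x|^2\mathbf x+h^2\left[\mathbf x+2(\mathbf x\cdot\mathbf e)\mathbf e\right].$$

Direct expansion gives

$$\begin{aligned}\mathbf F(\mathbf x+h\mathbf e)+\mathbf F(\mathbf x-h\mathbf e)&=2\mathbf G(\mathbf x),\\ \mathbf F(\mathbf x+h\mathbf e)-\mathbf F(\mathbf x-h\mathbf e)&=2h\left[h^2+|\mathbf x|^2+2\mathbf x\mathbf x^T\right]\mathbf e .\end{aligned} \tag{18}$$

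With $\mathbf u_0=(\mathbf u_i+\mathbf u_j)/2$, force balance is equivalent to

$$\mathbf u_i-\mathbf u_j=2h\left[(N+6)h^2+n(\tau+2C)\right]\mathbf e, \tag{19}$$

$$\mathbf u_m-\mathbf u_0=2\mathbf G(\mathbf x_m)+n\langle\mathbf G\rangle+\sum_{l\ne i,j}\mathbf F(\mathbf x_m-\mathbf x_l). \tag{20}$$

Define $g(L)=L^3+3h^2L$, let $L(h)$ solve $Ng(L)=w$, and put

$$\Psi(h)=2h\left[(N+6)h^2+3nL(h)^2\right].$$

From $dL/dh=-2hL/(L^2+h^2)$ we obtain

$$\frac12\Psi'(h)=24h^2+\frac{3n(L^2-h^2)^2}{L^2+h^2}>0 .$$

Hence $\Psi(h_*)=\Delta$ has a unique root, and $L/h$ decreases with $h$. Appendix B proves that every force-balanced configuration satisfies

$$|\mathbf u_i-\mathbf u_j|\le\Psi(h), \tag{21}$$

provided $L(h)\ge h$ when $N=3$, or $L(h)\ge3h$ when $N\ge4$.

For $N=3$, Eq. (6) gives $L_*/h_*=2w/\Delta\ge1$, and solving for $h_*$ gives the right side of Eq. (8). For $N\ge4$, one has $\Psi/w=(14N-24)/(9N)$ at $L=3h$, so the hypothesis of Result 2 is precisely $L_*\ge3h_*$.

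In both cases Eq. (21) applies to every $h\le h_*$. A configuration with $h<h_*$ would give $\Delta\le|\mathbf u_i-\mathbf u_j|\le\Psi(h)<\Delta$, which is impossible. This proves Eq. (7).

Now take $\mathbf u_i=v_i\mathbf e$, $\mathbf u_j=v_j\mathbf e$ and $\mathbf u_m=-v_m\mathbf e$. If the bystanders share a speed, then $h=h_*$ and $\mathbf x_m=-L_*\mathbf e$ solve Eqs. (19) and (20). The bound is thus attained. In this case every closest approach has $|\mathbf u_i-\mathbf u_j|=\Delta$, so the pair's propulsions are parallel. Such alignment was observed numerically in Ref. [4].

For arbitrary speeds, the same orientations give a collinear solution, by reflection symmetry and uniqueness. On a line, Eq. (2) orders the particles by their propulsion, so $\mathbf x_m=-L_m\mathbf e$ with $L_m\ge h$. Summing Eq. (20) gives

$$w\le\sum_m(v_m+\bar v)=N\sum_m g(L_m)\le4N\Big(\sum_mL_m^2\Big)^{3/2}.$$

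Equation (19) gives $\Delta\ge6h\sum_mL_m^2$. Together these prove the upper bound in Result 2.

## III. Conclusion

Unequal speeds produce a short-range repulsion for any number of sufficiently persistent particles and any smooth confining pair potential. For quartic coupling, the surrounding particles change its range from a cube root to a linear function of the speed difference. At finite persistence, the strength of the repulsion depends on the reorientation mechanism. A single tumble can carry an RTP pair into the hole, whereas an ABP must follow a rare curved path whose cost is given by Eq. (12).

For $N\ge4$ with unequal bystander speeds, we have bounded the quartic minimum distance but not determined it. The exact barrier for anharmonic coupling, the prefactor in Eq. (11), and the combined effect of weak thermal noise and finite persistence also remain open.

## Appendix A: Rate function for harmonic coupling

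We solve Eq. (15) for $0<\rho<1$. With $q=e^{-s}$,

$$Z=\int_0^1e^{i\theta}\,dq,\qquad S=\frac14\int_0^1q\,\theta_q^2\,dq .$$

The path $\theta=2\pi q$ has $Z=0$ and $S=\pi^2/2$. Replacing any path $\theta$ by $t\theta$, with $0\le t\le1$, multiplies $S$ by $t^2$ and moves $|Z|$ continuously to 1 as $t\to0$. Hence $I$ is strictly decreasing and $I\le\pi^2/2$.

**Euler–Lagrange equation.** Rotate a minimizer so that $Z=\rho$. The variation $\delta|Z|=-\int e^{-s}\sin\theta\,\delta\theta\,ds$ is not identically zero, since otherwise $|Z|=1$. There is therefore a multiplier $\Lambda$ for which $S+\Lambda|Z|$ is stationary:

$$\theta_{ss}=-2\Lambda e^{-s}\sin\theta,\qquad\theta_s(0)=0. \tag{A1}$$

A negative $\Lambda$ would allow both $S$ and $|Z|$ to decrease, contradicting the monotonicity of $I$. A zero $\Lambda$ would make $\theta$ constant. Thus $\Lambda>0$. Finite action and Eq. (A1) give $\theta_s=O(e^{-s})$, so $\theta$ has finite total variation.

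**A monotone minimizer exists.** We adapt the unfolding idea of Schur's comparison theorem for curves [16]. For $(t,q_0)\in[0,1]^2$, let $\phi(q)$ be the function

$$t\int_{q_0}^q|\theta_{q'}|\,dq'$$

truncated to $[-\pi,\pi]$. It is monotone, $S[\phi]\le S[\theta]$, and $Z[\phi]$ is continuous in $(t,q_0)$. On the sides of the square:

- At $t=0$, $\operatorname{Re}Z[\phi]=1>\rho$.
- At $t=1$, $\cos\phi(q)\le\cos[\theta(q)-\theta(q_0)]$, so $\operatorname{Re}Z[\phi]\le\rho$.
- At $q_0=0$, $\operatorname{Im}Z[\phi]\ge0$.
- At $q_0=1$, $\operatorname{Im}Z[\phi]\le0$.

The Poincaré–Miranda theorem states that two continuous functions with these opposite-side sign conditions have a common zero [17]. Some $\phi$ therefore has $Z[\phi]=\rho$. It is a minimizer and obeys Eq. (A1).

Reverse the sign of $\phi$, and set $\xi=z\sqrt q$ with $z^2=8\Lambda$. Then $\phi$ is a nonincreasing solution of Eq. (10) on $[0,z]$, with $\phi'(z)=0$. It is not constant, so $0<\alpha<\pi$. At any zero of $\phi'$ we have $\phi''=-\sin\phi\ne0$, so $\phi'$ changes sign there. Hence $z$ is the first positive zero. The action becomes $\frac18\int_0^z\xi\phi'^2d\xi$.

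**The constraint.** Now take any $\alpha\in(0,\pi)$. The energy $\phi'^2/2-\cos\phi$ decreases, so $|\phi|\le\alpha$. Since $\sin\phi/\phi\ge\sin\alpha/\alpha>0$, Sturm comparison with Bessel's equation shows that $\phi$ oscillates. Equation (10) gives

$$(\xi\phi')'=-\xi\sin\phi,\qquad\left[\xi^2\left(\tfrac12\phi'^2-\cos\phi\right)\right]'=-2\xi\cos\phi. \tag{A2}$$

By the first identity, $\phi'<0$ up to and including the first zero $\xi_1$ of $\phi$. Thus $z$ exists and exceeds $\xi_1$. Also $\phi(z)<0$ and $\phi''(z)>0$, so $z$ is smooth in $\alpha$. Integrating both identities yields

$$Z=\frac2{z^2}\int_0^z\xi e^{i\phi}\,d\xi=\cos\phi(z).$$

**Uniqueness and convexity.** The function $Y=\partial\phi/\partial\alpha$ satisfies $(\xi Y')'+\xi Y\cos\phi=0$ with $Y(0)=1$. Put $W=\xi(Y'\phi-Y\phi')$. Then

$$\left[\xi(Y\phi''-Y'\phi')\right]'=\frac{Y\phi'}{\xi},\qquad W'=\xi Y(\sin\phi-\phi\cos\phi). \tag{A3}$$

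The factor $\sin\phi-\phi\cos\phi$ has the sign of $\phi$.

If $Y\ge0$ on $(0,z)$, the first identity would give $zY(z)\phi''(z)<0$, a contradiction. So $Y$ has a first zero $\xi_2<z$, with $Y'(\xi_2)<0$.

If $\xi_2\le\xi_1$, integrating $W'$ would give $W(\xi_2)>0$, whereas $W(\xi_2)=\xi_2Y'(\xi_2)\phi(\xi_2)\le0$. Therefore $\xi_2>\xi_1$, and $W(\xi_2)>0$.

Beyond $\xi_2$, $W$ increases as long as $Y<0$. A second zero of $Y$ in $(\xi_2,z]$ would have $W<0$, so none exists. Hence $Y(z)<0$. The inequality $W(z)>0$ then gives $Y'(z)<0$. Consequently

$$\frac{d\phi(z)}{d\alpha}=Y(z)<0,\qquad\frac{dz}{d\alpha}=-\frac{Y'(z)}{\phi''(z)}>0 .$$

Since $-\pi<\phi(z)<0$, the value $\rho=\cos\phi(z)$ is strictly decreasing in $\alpha$. Each $\rho\in(0,1)$ is reached, because a minimizer exists, and it is reached only once.

Along this family $dS=-\Lambda\,d\rho$, so $I'=-z^2/8$. This proves Eq. (12), and the monotonicity of $z$ gives strict convexity. As $\alpha\to0$, we have $\phi/\alpha\to J_0$, $z\to j_{1,1}$, $\rho\to1$ and $I\to0$. The tangent at $\rho=1$ and the chord bound with $I\le\pi^2/2$ give Eq. (13).

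## Appendix B: Anharmonic coupling

We prove Eq. (21). The speeds enter only through $\langle|\mathbf u_m-\mathbf u_0|^2\rangle\le w^2$.

**Three particles.** Equation (20) reads $\mathbf u_m-\mathbf u_0=3\mathbf G(\mathbf x)$, so $|\mathbf G(\mathbf x)|\le g(L)$. Rescale lengths so that $h=1$ and $L\ge1$. With $s=|\mathbf x|^2$ and $b=(\mathbf x\cdot\mathbf e)^2\le s$,

$$|\mathbf G|^2=s(s+1)^2+4b(s+2),\qquad\tfrac14|\mathbf u_i-\mathbf u_j|^2=(9+s)^2+4b(9+2s).$$

If $s\le L^2$, the last expression is at most $(9+3L^2)^2$, as required. If $s>L^2$, eliminating $b$ bounds it by

$$\Phi(s)=(9+s)^2+\left[g(L)^2-s(s+1)^2\right]\frac{9+2s}{s+2}.$$

The square bracket is nonnegative between $L^2$ and the actual value of $s$, and the fraction is decreasing. On this interval, where $s\ge1$,

$$\Phi'(s)\le2(9+s)-\frac{(3s+1)(s+1)}{s+2}(9+2s)<0 .$$

Thus $\Phi(s)\le\Phi(L^2)=(9+3L^2)^2$.

**Four or more particles.** Put $K=|(\tau+2C)\mathbf e|/3$. By Eq. (19), it suffices to show $K\le L^2$. Since $L\ge3h$, we may assume $K>9h^2$.

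Define

$$\boldsymbol\mu=\langle\mathbf x\rangle,\quad\boldsymbol\zeta=\mathbf x-\boldsymbol\mu,\quad\Sigma=\langle\boldsymbol\zeta\boldsymbol\zeta^T\rangle,\quad p=|\boldsymbol\mu|^2,\quad\sigma=\operatorname{tr}\Sigma,\quad\mu_e=\boldsymbol\mu\cdot\mathbf e .$$

Then $\tau=p+\sigma$, and the largest eigenvalue $\lambda$ of $C$ satisfies $p\le\lambda\le\tau$. Also let

$$Q=\frac1{2n^2}\sum_{m,l}|\mathbf x_m-\mathbf x_l|^4=\operatorname{Var}|\boldsymbol\zeta|^2+2\sigma^2+2\operatorname{tr}\Sigma^2 .$$

*Step 1.* The second line of Eq. (18) implies $(\mathbf x-\mathbf x')\cdot[\mathbf F(\mathbf x)-\mathbf F(\mathbf x')]\ge|\mathbf x-\mathbf x'|^4/4$. Hence $\langle\boldsymbol\zeta\cdot\mathbf G\rangle\ge Q/4$.

Take the scalar product of Eq. (20) with $\boldsymbol\mu+\frac25\boldsymbol\zeta_m$ and average. The right side becomes

$$N\boldsymbol\mu\cdot\langle\mathbf G\rangle+\tfrac25\left[2\langle\boldsymbol\zeta\cdot\mathbf G\rangle+nQ\right].$$

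For $n\ge2$ we have $n+\frac12\ge\frac58N$. Applying the Cauchy–Schwarz inequality to the left side gives

$$\frac wN\sqrt{p+\tfrac4{25}\sigma}\;\ge\;\boldsymbol\mu\cdot\langle\mathbf G\rangle+\frac Q4. \tag{B1}$$

*Step 2.* Expanding about the mean,

$$\boldsymbol\mu\cdot\langle\mathbf G\rangle=p^2+p\sigma+2\boldsymbol\mu^T\Sigma\boldsymbol\mu+\left\langle(|\boldsymbol\zeta|^2-\sigma)\,\boldsymbol\mu\cdot\boldsymbol\zeta\right\rangle+h^2(p+2\mu_e^2).$$

The remaining average is at least $-\frac14\operatorname{Var}|\boldsymbol\zeta|^2-\boldsymbol\mu^T\Sigma\boldsymbol\mu$. Using $\operatorname{tr}C^2=p^2+2\boldsymbol\mu^T\Sigma\boldsymbol\mu+\operatorname{tr}\Sigma^2\ge\lambda^2$, we find

$$\boldsymbol\mu\cdot\langle\mathbf G\rangle+\frac Q4\ge\frac{\tau^2+\lambda^2}2+h^2(p+2\mu_e^2). \tag{B2}$$

*Step 3.* The definition of $K$ and the decomposition $C=\boldsymbol\mu\boldsymbol\mu^T+\Sigma$ give

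$$K\le\frac{\tau+2\lambda}3\le\tau,\qquad K\le\frac{\sqrt{p^2+8p\mu_e^2}}3+\sigma\le\frac{5p+4\mu_e^2}9+\sigma .$$

The second bound implies

$$\tfrac32\left(p+\tfrac4{25}\sigma+K\right)-(p+2\mu_e^2)\le3(\tau-K)+\tfrac{87}{50}\sigma .$$

The right side is nonnegative and $h^2\le K/9$. Therefore

$$\tfrac12\left(p+\tfrac4{25}\sigma+K\right)(K+3h^2)-h^2(p+2\mu_e^2)\le K\left[\frac{5\tau+K}6-\frac{17}{75}\sigma\right]. \tag{B3}$$

Write $\lambda=\tau(1-\chi)$ with $0\le\chi\le1$. Then $\sigma\ge\tau\chi$ and $K\le\tau(1-2\chi/3)$. The right side of Eq. (B3) increases with $K$ and decreases with $\sigma$, so it is at most

$$\tau^2\left(1-\tfrac23\chi\right)\left(1-\tfrac{76}{225}\chi\right)\le\tau^2\left(1-\chi+\tfrac12\chi^2\right)=\frac{\tau^2+\lambda^2}2 .$$

*Step 4.* Combining this with Eqs. (B1) and (B2),

$$\frac wN\sqrt{p+\tfrac4{25}\sigma}\ge\tfrac12\left(p+\tfrac4{25}\sigma+K\right)(K+3h^2)\ge\sqrt{p+\tfrac4{25}\sigma}\;g(\sqrt K).$$

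The square root is positive because $\tau\ge K>0$. Thus $g(\sqrt K)\le w/N=g(L)$, and $K\le L^2$.

## Appendix C: Effect of slow reorientation

Assume convex coupling. We compare two trajectories by a standard contraction argument, used for active pairs in Ref. [18]. For $0<\delta\le B$, let $\gamma$ be the minimum of

$$\frac{(y-y')\cdot[\nabla U(y)-\nabla U(y')]}{|y-y'|}$$

over $|y|,|y'|\le B$ with $|y-y'|\ge\delta$. Strict convexity and compactness give $\gamma>0$. Put $T=4B/\gamma$.

Suppose that $y$ and $y'$ stay in the ball and solve Eq. (17) with drives satisfying $|u-u'|\le\gamma/2$ on $[-T,0]$. Their distance decreases at rate at least $\gamma/2$ whenever it is at least $\delta$. Hence

$$|y(0)-y'(0)|\le\delta. \tag{C1}$$

Taking $u'=u$ shows that the initial positions are forgotten, so the stationary state is unique.

**Upper bound.** Choose the constant drive $u'=u(0)$ and the constant solution $y'=y^*(\theta(0))$. Equation (C1) can fail only if some angle differs from its final value by more than $\gamma/(2|v|)$ during $[-T,0]$. For ABPs, the reflection principle gives

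$$\mathrm{Prob}(|y-y^*|>\delta)\le2N\exp\left(-\frac{\gamma^2}{16|v|^2DT}\right).$$

For RTPs this probability is at most $NDT$. Since $|r_{ij}-r^*_{ij}|\le\sqrt2\,|y-y^*|$, the convergence in Result 1(b) follows. Choosing $\sqrt2\,\delta<R^{\min}-r$ gives the upper bound in Eq. (5).

**Lower bound.** Consider the rotating drive $\mathbf u^\omega_m=v_m(\cos\omega t,\sin\omega t)$. The path $y'=-\Pi\dot u^\omega/\omega^2$ solves Eq. (17) with drive $u'=u^\omega+\nabla U(y')$. For large $\omega$, we have $|y'|\le\delta$ and $|\nabla U(y')|\le\gamma/4$.

If every angle stays within $\gamma/(4|v|)$ of $\omega t$ on $[-T,0]$, Eq. (C1) gives $|y(0)|\le2\delta$. For ABPs this event has positive probability whenever all $D_m>0$. By Schilder's theorem, its probability is at least $e^{-c'/D}$ for small $D$. Choosing $2\sqrt2\,\delta\le r$ proves the lower bound in Eq. (5).
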